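# Stabilizing photonic Mott insulators of any size with zero-temperature non-Markovian reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pump and loss reservoirs with square-shaped spectra have been proposed as a way to hold a lossy cavity array in the Bose-Hubbard ground state, with numerical support for chains of up to seven sites. We prove that this scheme stabilizes the Mott insulator in lattices of any size and dimension, at any integer filling and at every point of the stable Mott phase. We use the exact dynamics of the array and its reservoirs, with no Born, Markov or secular approximation and no expansion in the hopping. From any initial state, the density of defects averaged over a time $T$ is at most $C[\Gamma+\sqrt{(\Gamma_l+1/T)/\Gamma^k}]$. Here $\Gamma$ and $\Gamma_l$ are the engineered and natural dissipation rates, and $C$ and $k$ do not depend on the system size. The steady-state error per site therefore vanishes as a power of the loss rate, and the full many-body ground state is reached in polynomial time. The proof shows that multi-photon processes empty any state in which one-photon cooling could be trapped.

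## I. Introduction

Photons escape from any real device, so a strongly correlated fluid of light must be continuously refilled. Frequency-selective reservoirs can do this while also removing entropy [1,2], and they have been used to stabilize a Mott insulator in a chain of eight transmons [3].

Lebreuilly *et al.* [4] proposed a broadband version of this idea. Photons are injected below a frequency $\omega_+$ and absorbed above it, so that $\omega_+$ acts as a chemical potential. Solving a Redfield equation for up to seven sites, they found a steady state very close to the Bose-Hubbard ground state. Their explanation requires every excited state to have a fast one-photon transition that lowers its energy. This property has not been established, and states that lack it would be local minima of the cooling dynamics [5]. Large arrays also invalidate the secular approximation, and mean-field calculations show that the pump itself can destabilize the insulator [6].

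Rigorous convergence rates for related cooling schemes are mostly perturbative. Filtered Lindbladians [7] mix rapidly for weakly interacting spins and fermions [8], and Gibbs samplers do so for several weakly interacting models [9]. For the full Bose-Hubbard Gibbs sampler, Ref. [10] proves a gap bound that is exponentially small in the system size. Explicit baths with pulsed couplings provably prepare the ground states of free fermions [11,12] and of weakly interacting gapped fermions [13]. To our knowledge, no polynomial guarantee for a physical reservoir covers a whole interacting gapped phase.

In this work we obtain such a guarantee for the scheme of Ref. [4]. The reservoirs are static, at zero temperature and linearly coupled to single cavities, and natural losses act throughout. Our time bound is polynomial, whereas those of Refs. [8,13] are logarithmic or polylogarithmic, but it needs no small parameter in the Hamiltonian.

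Section II defines the model and Sec. III states the result. Section IV bounds the multi-photon emission from the array, and Sec. V converts this into a bound on the defect density. Section VI concludes. The Appendices contain the locality estimates (App. A), the bounds on the reservoir fields (App. B) and an algebraic lemma (App. C).

## II. The model

### A. Array and reservoirs

We consider $L$ cavities on a periodic cubic lattice in $d$ dimensions, with side at least 3. In the frame rotating at $\omega_+$, their Hamiltonian is

$$
K=\sum_x\Big[-\mu n_x+\frac U2 n_x(n_x-1)\Big]-J\sum_{\langle x,y\rangle}a_x^\dagger a_y , \tag{1}
$$

where $\mu=\omega_+-\omega_{\rm cav}$ and $J\neq0$. We set $\hbar=U=1$. As in the calculations of Ref. [4], each cavity holds at most $N_{\max}$ photons, where $N_{\max}$ is arbitrary but fixed.

Each cavity is coupled to three bosonic continua. Labeling all the continua by $c$, the total Hamiltonian is

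$$
H=K+\sum_c\int d\omega\,\omega\, b_c^\dagger(\omega) b_c(\omega)+V,\qquad
V=\sum_c g_c\big(X_c^\dagger\beta_c+\beta_c^\dagger X_c\big), \tag{2}
$$

with $\beta_c=\int d\omega\,v_c(\omega)b_c(\omega)$ and the following couplings.

| Reservoir at site $x$ | $X_c$ | $g_c$ | $v_c$ |
|---|---|---|---|
| Emission | $a_x^\dagger$ | $g$ | $v$ |
| Engineered loss | $a_x$ | $g$ | $v$ |
| Natural loss | $a_x$ | $g_l$ | $v_l$ |

The function $v$ is smooth, positive on $(0,\Omega)$ and zero elsewhere, for instance a square with rounded edges. With $\Gamma=2\pi g^2$, the golden-rule spectra are

$$S_{\rm em}(\omega_+-\omega)=S_{\rm L}(\omega_++\omega)=\Gamma v(\omega)^2 .$$

The emission reservoir describes many weakly coupled inverted emitters, and one of its quanta is a de-excited emitter.

Natural losses have rate $\Gamma_l=2\pi g_l^2$. The real function $v_l$ is smooth and compactly supported. It may be flat over an arbitrarily broad band on both sides of $\omega=0$, so these losses heat the array.

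This is the configuration of Sec. VII of Ref. [4], written as a Hamiltonian model. It differs in two details: the engineered spectra have no Lorentzian tails, and the natural losses have a finite bandwidth.

At $t=0$ the reservoirs are empty and the array is in an arbitrary state. We write $\langle\cdot\rangle$ for expectation values averaged over $0\le t\le T$ and over lattice translations. Since $H$ is translation invariant, we may assume that the initial state is too. We purify it and call the resulting vector $\psi$, so that $b_c(\omega)\psi=0$.

### B. The stable Mott phase

For $J=0$ and $\bar n-1<\mu<\bar n$, the ground state is the Fock state $|M\rangle$ with $\bar n$ photons per site. We say that $K$ lies in the *stable Mott phase* if, uniformly in $L$:

1. it is joined to such a point by a smooth path in $(J,\mu)$ along which the ground state is unique and gapped;
2. its gap stays open under all sufficiently weak quasi-local perturbations.

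This is the usual notion of the interior of a gapped phase. The stability theorem of Ref. [14] shows that the phase contains all $|J|$ below a size-independent threshold. Our argument never uses that $J$ is small.

By condition 1, quasi-adiabatic continuation [15] gives a translation-invariant, locality-preserving unitary $W$ such that the ground state is $|GS\rangle=W|M\rangle$. We define the number of defects and their density by

$$
N_d=W\Big(\sum_x q_x\Big)W^\dagger,\qquad q_x=1-|\bar n\rangle\langle\bar n|_x,\qquad p=\frac{\langle N_d\rangle}{L}. \tag{3}
$$

By condition 2, there is a size-independent $\Delta>0$ such that $K-\lambda N_d$ has a unique ground state for all $0\le\lambda\le\Delta$. The vector $|GS\rangle$ is an eigenvector of each of these operators, with the same energy $E_0$. By continuity it remains the ground state, and therefore

$$
K-E_0\ge\Delta N_d . \tag{4}
$$

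The existence of $W$ and Eq. (4) are the only consequences of conditions 1 and 2 that we use.

### C. Notation

We write $A(t)=e^{iHt}Ae^{-iHt}$ for the exact evolution, $\mathcal LA=[K,A]$ and $|A|^2=A^\dagger A$. For a smooth, compactly supported function $f(\omega)=\int ds\,\check f(s)e^{i\omega s}$, the filtered operator is

$$f(\mathcal L)A=\int ds\,\check f(s)\,e^{is\mathcal L}A .$$

Components with $\omega<0$ lower the energy $K$. If $f$ is supported at negative frequencies, then $f(\mathcal L)A|GS\rangle=0$ for every $A$.

Let $\mathbb E_r$ be the normalized partial trace over the sites farther than $r$ from the origin. We measure locality with the norms

$$
\|A\|_m=\|A\|+\sup_{r\ge0}(1+r)^m\|A-\mathbb E_rA\|,\qquad \|A\|_*=\|A\|_{2d+2}.
$$

An operator is *quasi-local* if each of these norms is bounded uniformly in $L$. Constants $C$ may depend on the parameters of $K$, on $v$ and $v_l$, and on the fixed functions chosen in the proof. They never depend on $L$, $\Gamma$, $\Gamma_l$, $T$ or the initial state.

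## III. Steady-state properties

**Theorem.** *Let $K$ lie in the stable Mott phase. There are a bandwidth $\Omega_1$ and an integer $k$ such that, for any reservoirs of Sec. II A with $\Omega>\Omega_1$,*

$$
p\le C\left[\Gamma+\sqrt{\frac{\Gamma_l+1/T}{\Gamma^{k}}}\;\right] \tag{5}
$$

*for all $\Gamma_l\le\Gamma\le1$, all $T\ge1$, all lattice sizes and all initial states. The constants $\Omega_1$, $k$ and $C$ are independent of $L$.*

The first term accounts for the perturbation of the array by the reservoirs. The second accounts for heating by natural losses and for the initial transient. The integer $k$ is the largest number of reservoir quanta in the processes used in the proof.

**Thermodynamic limit.** For $\Gamma=\Gamma_l^{1/(k+2)}$ and any $T\ge1/\Gamma_l$, including $T\to\infty$, Eq. (5) gives

$$
p\le C\,\Gamma_l^{1/(k+2)} . \tag{6}
$$

By App. A, the excess energy per site is at most $Cp$, and every local observable is within $C\sqrt p$ of its ground-state value. A fixed loss rate thus gives a fixed local accuracy in arbitrarily large arrays.

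**Many-body fidelity.** Since $1-|GS\rangle\langle GS|\le N_d$, the fidelity $\mathcal F$ of the time-averaged state satisfies $1-\mathcal F\le Lp$. Taking $\Gamma$ to be a small multiple of $\epsilon/L$ gives $\mathcal F\ge1-\epsilon$ as soon as

$$
T,\ \ 1/\Gamma_l\ \ge\ C\,(L/\epsilon)^{k+2}. \tag{7}
$$

Stopping at a uniformly random time in $[0,T]$ therefore prepares the ground state in polynomial time. The reservoirs require no knowledge of the eigenstates, of $W$ or of the gapped path.

**Scope.** We do not compute $k$ or $C$, which may grow as the phase boundary is approached, and we do not claim that the exponent in Eq. (6) is optimal. The theorem does not cover the gapless superfluid. Condition 2 is part of our definition of the phase, and we do not derive it from condition 1.

## IV. Energy balance and multi-photon processes

The Heisenberg equation for a reservoir mode has the solution

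$$
b_c(\omega,t)=e^{-i\omega t}\Big[b_c(\omega)-ig_cv_c(\omega)\int_0^t ds\,e^{i\omega s}X_c(s)\Big]. \tag{8}
$$

The left-hand side commutes with $A(t)$ for every operator $A$ of the array. This gives the causality relation of input-output theory [16],

$$
[b_c(\omega),A(t)]=ig_cv_c(\omega)\int_0^t ds\,e^{i\omega s}\,[X_c(s),A(t)] . \tag{9}
$$

We set Heisenberg operators of the array to zero at negative times, so that Eq. (9) holds for all $t$.

### A. One-photon processes

Let $H_e$ and $V_e$ be the energy and the coupling of the engineered reservoirs, and let $V_l=V-V_e$. Only natural losses change $K+H_e+V_e$, and its rate of change is the expectation of $i[V_l,K+V_e]$.

Site $x$ contributes at most $2g_l\|\beta_c(t)\psi\|\,\|[a_x,K+V_e](t)\psi\|$ to this rate, where $c$ is its natural-loss reservoir. By Eq. (B1), this is at most $C\Gamma_l$. The same equation shows that the expectation of $K+V_e$ never exceeds $CL$ in modulus. Hence the expectation of $H_e$ at time $T$ is at most $CL(1+\Gamma_lT)$.

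Every engineered mode has positive energy. Equation (8) and translation invariance then give, for the coupling operator $X_0$ of any engineered reservoir,

$$
g^2\int_0^\Omega d\omega\,\omega\,v(\omega)^2\,\Big\|\int_0^T ds\,e^{i\omega s}X_0(s)\psi\Big\|^2\le C(1+\Gamma_lT). \tag{10}
$$

Let $G_1$ be smooth and compactly supported in $(-\Omega,0)$, and define

$$Y(t)=\int ds\,\check G_1(s)X_0(t+s).$$

The weight $\omega v(\omega)^2$ is bounded below wherever $G_1(-\omega)\neq0$. We apply Plancherel's theorem to the function $X_0(s)\psi$ restricted to $[0,T]$. Removing this restriction changes $\int_0^T dt\,\|Y(t)\psi\|^2$ by at most a factor of two and an additive constant, because $\check G_1$ decays rapidly. We obtain

$$
\frac1T\int_0^T dt\,\|Y(t)\psi\|^2\le C\eta^2,\qquad \eta^2=\frac{\Gamma_l+1/T}{\Gamma}. \tag{11}
$$

The array thus has little weight on downhill one-photon transitions. This alone does not exclude trapping in an excited state.

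### B. Multi-photon processes

Take coupling operators $X_0,\dots,X_j$ of engineered reservoirs at fixed sites, with repetitions allowed. For functions $u_1,\dots,u_j$ on $[0,\infty)$, define

$$
\mathcal C[u]=\sum_{\pi}\int_{0<s_1<\dots<s_j}\prod_{i=1}^j ds_i\,u_{\pi(i)}(s_i)\;
\big[e^{-is_j\mathcal L}X_{\pi(j)},\dots\big[e^{-is_1\mathcal L}X_{\pi(1)},X_0\big]\dots\big], \tag{12}
$$

where $\pi$ runs over permutations of $1,\dots,j$. For $j=0$ we set $\mathcal C=X_0$. These are retarded products in the sense of Ref. [17]. They describe processes that deposit $j+1$ quanta in the reservoirs.

We call $u_i$ *$\varepsilon$-admissible* if $u_i(s)=\int d\omega\,\varphi_i(\omega)e^{-i\omega s}$ with $\varphi_i$ smooth and compactly supported in $(0,\varepsilon)$.

**Proposition 1.** *Let $G$ be smooth and supported in $[-\Omega_1,-\Delta/8]$, with $\Omega_1<\Omega$. Let the $u_i$ be $\varepsilon$-admissible, with $j\varepsilon\le\Delta/16$. Then*

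$$
\big\langle|G(\mathcal L)\mathcal C[u]|^2\big\rangle\le C\big(\Gamma+g^{-j}\eta\big). \tag{13}
$$

*Proof.* For the reservoir $c_i$ coupled to $X_i$, introduce

$$B_i(t)=\int d\omega\,\frac{\varphi_i(\omega)}{v(\omega)}\,e^{-i\omega t}\,b_{c_i}(\omega),\qquad \mathcal B(t)=B_1(t)\cdots B_j(t).$$

The $B_i$ commute with each other and annihilate $\psi$. By Eq. (9),

$$[B_i(t),A(t')]=ig\int_{s<t'}ds\,u_i(t-s)\,[X_i(s),A(t')].$$

Consider the action of $[B_i,\cdot\,]$ on a time-ordered nested commutator whose latest operator is innermost. The term at time $s$ acts precisely on the factors later than $s$, and these form an inner sub-commutator. By the Jacobi identity, it inserts $[X_i(s),\cdot\,]$ at the position fixed by time ordering. Induction gives the exact identity

$$
\mathcal B(t)X_0(t)\psi=(ig)^j\,\mathcal Z(t)\psi . \tag{14}
$$

Here $\mathcal Z(t)$ is the expression (12) with $X_0$ replaced by $X_0(t)$ and each $e^{-is\mathcal L}X$ replaced by $X(t-s)$.

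We now filter Eq. (14) in time. The operator $\mathcal B(t)$ contains only frequencies in $[-j\varepsilon,0]$. After filtering with $G$, only the frequencies of $X_0(t)$ in $[-\Omega_1,-\Delta/16]$ can therefore contribute. Choosing $G_1=1$ on that interval, we have

$$
\xi(t):=\int ds\,\check G(s)\mathcal Z(t+s)\psi=(ig)^{-j}\int ds\,\check G(s)\,\mathcal B(t+s)Y(t+s)\psi . \tag{15}
$$

By the Cauchy-Schwarz inequality and Eq. (B2), at any time,

$$\|\mathcal BY\psi\|^2\le\|Y\psi\|\,\|\mathcal B^\dagger\mathcal BY\psi\|\le Cg^j\|Y\psi\| .$$

It follows that $\|\xi(t)\|^2\le Cg^{-j}\int ds\,|\check G(s)|\,\|Y(t+s)\psi\|$. Shifting the averaging window by $s$ costs at most $C|s|/T$, and $1/T\le\eta$. Equation (11) therefore gives

$$
\frac1T\int_0^Tdt\,\|\xi(t)\|^2\le Cg^{-j}\eta . \tag{16}
$$

It remains to replace the exact evolution inside $\mathcal Z$ by the evolution under $K$. We do so only at this stage, so that the error is not amplified by $g^{-j}$. The vector $\xi(t)$ is an integral of products of $j+1$ Heisenberg operators against rapidly decaying kernels. We apply Eq. (B4) to each product. The part of the integral that involves negative times is at most $C/(1+t)$. Hence

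$$\big\|\xi(t)-\big(G(\mathcal L)\mathcal C[u]\big)(t)\,\psi\big\|\le C\big[g+(1+t)^{-1}\big].$$

Squaring, averaging over time and using Eq. (16) proves Eq. (13). ∎

## V. Absence of trapping states

We now show that a state with defects always has weight on the transitions bounded by Proposition 1. The following estimate, proved in App. A, makes our approximation errors proportional to $p$. Relative bounds of this kind are familiar from the theory of gap stability [14].

**Lemma 1.** *If $A|GS\rangle=0$, then $\langle|A|^2\rangle\le C\|A\|_*^2\,p$.*

### A. Resetting a block

**Lemma 2.** *There is a family of quasi-local operators $R$, whose number is bounded uniformly in $L$, such that $R|GS\rangle=0$ and*

$$
\mathrm{Re}\sum_R\big\langle R^\dagger(\mathcal L+\Delta/4)R\big\rangle\le-\Delta\,p . \tag{17}
$$

*Proof.* Fix a real, even, smooth function $\chi$ supported in $(-1,1)$ with $\chi(0)=1$. Write $K-E_0=\sum_x\kappa_x$, where the $\kappa_x$ are translates of one local Hermitian term with zero ground-state expectation. Following Ref. [18], set $h_x=\chi(\mathcal L/\Delta)\kappa_x$. These Hermitian quasi-local terms still sum to $K-E_0$. Each annihilates $|GS\rangle$, because the gap is at least $\Delta$.

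We conjugate all operators and the state by $W^\dagger$. Appendix A then gives

$$K':=W^\dagger(K-E_0)W=\sum_{x,r}h_{x,r}.$$

Each $h_{x,r}$ is Hermitian, acts on the ball of radius $r$ around $x$, annihilates $|M\rangle$ and has norm at most $C(1+r)^{-2d-2}$. Any Hermitian operator $h$ on such a ball that annihilates $|M\rangle$ satisfies

$$
|\langle h\rangle|\le\|h\|\,(2r+1)^d\,p . \tag{18}
$$

Indeed, $h$ is unchanged when multiplied on both sides by the projector onto configurations with a defect in the ball.

Let $D$ be a cube of side $\ell$ containing the origin. Let $K'_D$ be the partial expectation of $K'$ in the state $|M\rangle$ of the sites outside $D$, and define $K'_{D^c}$ in the same way. Equation (4) implies

$$K'_D\ge\Delta\sum_{x\in D}q_x .$$

A term $h_{x,r}$ that lies entirely inside or entirely outside $D$ cancels in $K'-K'_D-K'_{D^c}$. For each $r$, at most $C\ell^{d-1}(1+r)^d$ terms cross the boundary. Each leaves a Hermitian remainder on the same ball, of norm at most $3\|h_{x,r}\|$, which annihilates $|M\rangle$. Summing Eq. (18) over these terms gives

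$$|\langle K'-K'_D-K'_{D^c}\rangle|\le C\ell^{d-1}p .$$

Now let $R_\nu=|M\rangle\langle\nu|_D$, where $\nu$ runs over all Fock configurations of $D$. Then $\sum_\nu R_\nu^\dagger R_\nu=1$ and $\sum_\nu R_\nu^\dagger K'R_\nu=K'_{D^c}$, so

$$
\sum_\nu\big\langle R_\nu^\dagger[K',R_\nu]\big\rangle=\langle K'_{D^c}-K'\rangle\le-\Delta\ell^dp+C\ell^{d-1}p . \tag{19}
$$

Only the projector $R_M$ fails to annihilate $|M\rangle$. We replace it by $Q=1-R_M$. This preserves the real part of Eq. (19), since $R_M[K',R_M]=-R_MK'Q$ and $Q[K',Q]=-QK'R_M$ are adjoints of each other.

The new family satisfies $\sum\langle R^\dagger R\rangle=2\langle Q\rangle\le2\ell^dp$. The left-hand side of Eq. (17) is therefore at most $-(\Delta\ell^d/2-C\ell^{d-1})p$. We fix $\ell$ large enough that this is at most $-\Delta p$, and conjugate back by $W$. If the lattice is smaller than $D$, we take $D$ to be the whole lattice, and the boundary term is absent. ∎

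### B. Selecting the downhill transitions

Let $\theta\ge0$ be a smooth step that vanishes for $\omega\le-3\Delta/16$ and equals one for $\omega\ge-\Delta/8$. For $\Omega_1\ge\max(1,\Delta)$, define

$$
\begin{aligned}
F(\omega)&=\sqrt{\omega+\Delta/4}\;\theta(\omega)\,\chi(\omega/\Omega_1),\\
G(\omega)&=F(\omega)^2-(\omega+\Delta/4)\,\chi(\omega/\Omega_1)^2,\\
\Theta(\omega)&=(\omega+\Delta/4)\,\big[1-\chi(\omega/\Omega_1)^2\big].
\end{aligned}
$$

The functions $F$ and $G$ are real and smooth, and $G$ is supported in $[-\Omega_1,-\Delta/8]$. We insert $\omega+\Delta/4=F^2-G+\Theta$ into Eq. (17) and estimate the three terms.

*The term $F^2$ is almost nonnegative.* The approximate stationarity (B3) allows us to shift both time arguments together:

$$
\langle R^\dagger F(\mathcal L)^2R\rangle
=\iint ds\,ds'\,\check F(s)\check F(s')\,\langle R^\dagger e^{i(s+s')\mathcal L}R\rangle
=\langle|F(\mathcal L)R|^2\rangle+O(\Gamma+1/T).
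$$

*The term $\Theta$ is small compared with $p$.* The operator $\Theta(\mathcal L)R$ annihilates $|GS\rangle$, and $\|\Theta(\mathcal L)R\|_*\le C/\Omega_1$ by Eq. (A3). The Cauchy-Schwarz inequality and Lemma 1 give

$$\sum_R|\langle R^\dagger\Theta(\mathcal L)R\rangle|\le Cp/\Omega_1 .$$

We fix $\Omega_1$ so that this is at most $\Delta p/2$.

*The term $G$ is controlled by downhill transitions.* The same two tools give

$$|\langle R^\dagger G(\mathcal L)R\rangle|\le C\sqrt p\,\langle|G(\mathcal L)R|^2\rangle^{1/2}.$$

Combining the three estimates, we find

$$
p\le C_1\max_R\big\langle|G(\mathcal L)R|^2\big\rangle+C(\Gamma+1/T). \tag{20}
$$

### C. Proof of the theorem

The last ingredient, proved in App. C, is that multi-photon processes can imitate the block operators $R$.

**Lemma 3.** *For every $\delta>0$ there is an integer $k$ such that each $R$ has a decomposition*

$$
G(\mathcal L)R=\sum_\alpha\lambda_\alpha\,G_\alpha(\mathcal L)\,\mathcal C_\alpha+E,\qquad\|E\|_*\le\delta . \tag{21}
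$$

*Here $G_\alpha(\omega)=\omega^{n_\alpha}G(\omega)$, and each $\mathcal C_\alpha$ has the form (12) with $j\le k-1$ and $\Delta/(16k)$-admissible kernels. The $\lambda_\alpha$ are bounded uniformly in $L$. The filters, sites and kernels come from a finite list that does not depend on $L$.*

All the filters in Eq. (21) are supported at negative frequencies, so $E|GS\rangle=0$. Lemma 1 and Proposition 1 then give

$$
\big\langle|G(\mathcal L)R|^2\big\rangle\le C_2\,\delta^2p+C_\delta\big(\Gamma+g^{-(k-1)}\eta\big),
$$

where $C_2$ does not depend on $\delta$. We fix $\delta$ so that $C_1C_2\delta^2\le1/2$, which also fixes $k$. Inserting this bound in Eq. (20) and absorbing $p/2$ into the left-hand side yields

$$p\le C\big(\Gamma+1/T+g^{-(k-1)}\eta\big).$$

Since $1/T\le\eta$ and $g^2=\Gamma/2\pi$, this is Eq. (5). ∎

The power law arises because $\delta$ is fixed once and for all. The error $E$ annihilates the ground state, so it contributes a fixed fraction of $p$ and sets no floor. Lowering the defect density therefore never requires processes of higher order.

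## VI. Conclusions

We have shown that static pump and loss reservoirs at zero temperature stabilize a photonic Mott insulator throughout its stable phase, in any dimension and at any size. The error per site is bounded by a power of the natural loss rate, and a given many-body fidelity requires only polynomial time and photon lifetime. Within this phase, the result turns the finite-size evidence of Ref. [4] into a theorem about the exact dynamics. It also removes the need to assume that every excited state has a one-photon decay channel.

The Bose-Hubbard form of $K$ enters only in App. C. The theorem therefore holds for any translation-invariant, finite-range Hamiltonian that admits $W$ and Eq. (4), provided the operators $\mathcal L^nX_c$ generate all traceless local operators by commutation. Determining the best exponent and treating the superfluid remain open.

## Appendix A: Locality estimates

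The following bounds hold uniformly in $L$:

$$
\|AB\|_*\le2\|A\|_*\|B\|_*,\qquad
\sum_c\big(\|[X_c,A]\|+\|[X_c^\dagger,A]\|\big)\le C\|A\|_* , \tag{A1}
$$

$$
\|e^{is\mathcal L}A\|_m\le C_m(1+|s|)^m\|A\|_m,\qquad
\|W^\dagger AW\|_m+\|WAW^\dagger\|_m\le C_m\|A\|_m . \tag{A2}
$$

Equation (A1) follows from the definition of the norms.

To obtain Eq. (A2), we use the Lieb-Robinson bound [19]. For $r$ larger than a constant times $1+|s|$, it confines $e^{is\mathcal L}\mathbb E_{r/2}A$ to the ball of radius $r$, up to an error $C\|A\|e^{-r/C}$. The remainder $A-\mathbb E_{r/2}A$ has norm at most $C r^{-m}\|A\|_m$. For smaller $r$, the trivial bound $2\|A\|$ suffices. The unitary $W$ obeys a Lieb-Robinson bound with tails that decay faster than any power [15], so the same argument applies to it.

In particular, filters preserve quasi-locality. So does $\mathcal L$, because $K$ has finite range.

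For $w\ge1$ and any fixed smooth, compactly supported $f$ with $f(0)=1$,

$$
\|A-f(\mathcal L/w)A\|_*\le\frac Cw\|\mathcal LA\|_*,\qquad
\|A-\mathbb E_rA\|_*\le\frac{C}{1+r}\|A\|_{2d+3}. \tag{A3}
$$

The first bound follows by integrating $A-e^{is\mathcal L/w}A$ against $\check f(s)$ and using Eq. (A2). The second follows from the definition of the norms.

*Proof of Lemma 1.* Put $A'=W^\dagger AW$. Let $\Pi_rA'$ be the partial expectation of $A'$ in the state $|M\rangle$ of the sites outside the ball of radius $r$, and let $\Pi_{-1}A'=\langle M|A'|M\rangle$. The map $\Pi_r$ is a contraction that fixes operators on the ball. Hence $\|A'-\Pi_rA'\|\le2\|A'-\mathbb E_rA'\|$.

The shells $A_r=\Pi_rA'-\Pi_{r-1}A'$ therefore satisfy

$$
A'=\langle M|A'|M\rangle+\sum_{r\ge0}A_r,\qquad\|A_r\|\le C(1+r)^{-2d-2}\|A\|_* . \tag{A4}
$$

They are Hermitian if $A$ is. If $A|GS\rangle=0$, the constant term vanishes and each $A_r$ annihilates $|M\rangle$. Then $A_r=A_rQ_r$, where $Q_r$ projects onto configurations with a defect in the ball.

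In the conjugated state, $\langle Q_r\rangle\le(2r+1)^dp$. The triangle inequality gives

$$\langle|A|^2\rangle^{1/2}\le\sum_r\|A_r\|(2r+1)^{d/2}\sqrt p\le C\|A\|_*\sqrt p .\qquad∎$$

For a general $A$, we still have $\langle M|A_r|M\rangle=0$, so $|\langle A_r\rangle|\le2\|A_r\|\langle Q_r\rangle^{1/2}$. Summing over $r$ gives

$$|\langle A\rangle-\langle GS|A|GS\rangle|\le C\|A\|_*\sqrt p .$$

Summing Eq. (18) over the terms $h_{x,r}$ gives $\langle K\rangle-E_0\le CLp$. These are the two bounds quoted in Sec. III.

## Appendix B: Bounds on the reservoir fields

The array is finite dimensional and the form factors have compact support. All vectors below therefore lie in the domain of every power of the reservoir number operator.

Let $P$ be a product of a fixed number of array operators of norm at most one, evolved to arbitrary times. Let $B=\int d\omega\,f(\omega)e^{-i\omega t}b_c(\omega)$, with $f$ smooth and compactly supported.

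By Eq. (9), the vector $BP\psi=[B,P]\psi$ is an integral of products of the same kind, with one more factor, acting on $\psi$. The total weight of this integral is at most $Cg_c$, uniformly in all the times, because the Fourier transform of $fv_c$ is integrable. Iterating, $j$ such annihilators give a vector of norm at most $Cg^j$. Applying a fixed number of creation operators afterwards changes only the constant, as is seen by normal ordering the squared norm.

By Eq. (8), $\beta_c(t)$ is an annihilator of this kind plus an operator of norm at most $Cg_c$. We conclude that

$$
\|\beta_c(t)P\psi\|\le Cg_c,\qquad\|\beta_c^\dagger(t)P\psi\|\le C, \tag{B1}
$$

$$
\|\mathcal B^\dagger(t)\mathcal B(t)Y(t)\psi\|\le Cg^j . \tag{B2}
$$

For an array operator $A$, we have

$$\dot A(t)=i(\mathcal LA)(t)+i[V,A](t),\qquad [V,A]=\sum_cg_c\big([X_c^\dagger,A]\beta_c+\beta_c^\dagger[X_c,A]\big).$$

In an expectation value, we let $\beta_c$ act on the ket and $\beta_c^\dagger$ on the bra. Equations (A1) and (B1) then bound the expectation of $[V,A](t)$ by $C\Gamma\|A\|_*$. Averaging over time gives $|\langle\mathcal LA\rangle|\le C(\Gamma+1/T)\|A\|_*$. Together with Eq. (A2), this yields

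$$
|\langle e^{is\mathcal L}A\rangle-\langle A\rangle|\le C(\Gamma+1/T)(1+|s|)^{2d+3}\|A\|_* . \tag{B3}
$$

Finally, for $t\ge0$ and $t+s\ge0$, Duhamel's formula reads

$$A(t+s)-(e^{is\mathcal L}A)(t)=i\int_0^sds'\,[V,e^{i(s-s')\mathcal L}A](t+s').$$

Applied to $P\psi$, the right-hand side has norm at most $Cg(1+|s|)^{2d+3}\|A\|_*$, by Eqs. (A1), (A2) and (B1). Replacing one factor at a time gives

$$
\Big\|\prod_iX_i(t+s_i)\,\psi-\Big(\prod_ie^{is_i\mathcal L}X_i\Big)(t)\,\psi\Big\|\le Cg\sum_i(1+|s_i|)^{2d+3}, \tag{B4}
$$

whenever all the times are nonnegative.

## Appendix C: Proof of Lemma 3

### 1. Nested commutators span the local operators

Let $\mathfrak A$ be the complex Lie algebra generated by all the operators $\mathcal L^na_x$ and $\mathcal L^na_x^\dagger$. It is invariant under $\mathcal L$. We show that it contains every traceless local operator, by an argument of the kind used in quantum control [20].

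On a single site, with $q=N_{\max}$, we have $[a,a^\dagger]=1-(q+1)|q\rangle\langle q|$. Commuting this with $a$ and $a^\dagger$ isolates the transitions $|q-1\rangle\langle q|$ and $|q\rangle\langle q-1|$. Subtracting them from $a$ and $a^\dagger$ lowers the cutoff by one. By induction, $\mathfrak A$ contains the algebra $\mathfrak s_x$ of all traceless operators on site $x$.

Under commutation with the $\mathfrak s_x$, the traceless local operators split into inequivalent irreducible spaces $\mathfrak s_S=\bigotimes_{x\in S}\mathfrak s_x$, one for each nonempty finite set $S$. Hence $\mathfrak A$ contains $\mathfrak s_S$ as soon as one of its elements has a nonzero component there.

Let $y\notin S$ be a neighbor of $S$. Let $a_S$ be the sum of $a_x$ over the neighbors of $y$ in $S$, and choose $O\in\mathfrak s_S$ with $[a_S^\dagger,O]\ne0$. Then:

- The component of $\mathcal LO$ in $\mathfrak s_{S\cup\{y\}}$ is $-J\big([a_S^\dagger,O]a_y+[a_S,O]a_y^\dagger\big)$, which is nonzero.
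- The component of $\mathcal L(Oa_y^\dagger)$ in $\mathfrak s_S$ is $-J[a_S^\dagger,O]\,\mathrm{tr}(aa^\dagger)/(q+1)$, which is also nonzero.

We can therefore add or remove any site that is adjacent to the rest of the set. To reach a given $S$, we grow a connected set containing it. We then delete the other sites in decreasing order of their distance to $S$ within that set. This proves the claim.

By Eq. (A3), $R$ is approximated in $\|\cdot\|_*$ by $\mathbb E_rR$, uniformly in $L$. The latter is a constant plus a combination, with bounded coefficients, of a fixed basis of traceless operators on the ball. The filter $G(\mathcal L)$ removes the constant, since $G(0)=0$.

By the claim and the Leibniz rule, each basis operator is a finite combination of terms

$$
\mathcal L^{n_0}\big[\mathcal L^{n_j}X_j,\dots[\mathcal L^{n_1}X_1,X_0]\dots\big]. \tag{C1}
$$

The same combinations work on all sufficiently large lattices. The finitely many smaller lattices are treated separately by the same argument. We let $k-1$ be the largest $j$ that occurs, and we absorb $\mathcal L^{n_0}$ into the filter, which becomes $G_\alpha$.

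### 2. Admissible kernels suffice

Let $u_i$ be the $n_i$-th derivative of a smooth bump of unit integral. Choose the supports to be disjoint, ordered by $i$ and contained in $(0,\tau)$. Only the identity permutation then contributes to Eq. (12).

Integrating by parts, we find

$$\int ds\,u_i(s)\,e^{-is\mathcal L}X_i\ \longrightarrow\ (i\mathcal L)^{n_i}X_i\qquad(\tau\to0),$$

in the norm $\|\cdot\|_*$ and uniformly in $L$. Up to a phase, $\mathcal C[u]$ therefore approximates the nested commutator in Eq. (C1).

These kernels are not yet admissible. However, $\mathcal C[u]$ is multilinear in the $u_i$, and Eqs. (A1) and (A2) give

$$\|\mathcal C[u]\|_*\le C\prod_i\int_0^\infty ds\,|u_i(s)|\,(1+s)^{2d+2}.$$

It thus suffices to show that, for any $\varepsilon>0$, the $\varepsilon$-admissible kernels are dense in this weighted $L^1$ space on the half-line.

Suppose that they are not. By the Hahn-Banach theorem, some nonzero, polynomially bounded function $h$ on $[0,\infty)$ integrates to zero against all of them. The function

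$$\hat h(z)=\int_0^\infty ds\,h(s)e^{-izs}$$

is holomorphic for $\mathrm{Im}\,z<0$, and its distributional boundary value vanishes on $(0,\varepsilon)$. By the edge-of-the-wedge theorem it vanishes identically, so $h=0$, a contradiction. This is the analyticity argument behind the Reeh-Schlieder theorem [21].

We take $\varepsilon=\Delta/(16k)$. Choosing $r$, then $\tau$, then the admissible kernels, we can make the total error in Eq. (21) smaller than $\delta$. ∎
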